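# The cost of combining theories in ground interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interpolation procedures for ground formulas over a combination of theories can create exponentially many shared terms. We show that polynomially many suffice when conditional terms are allowed. This holds for arbitrary Boolean structure, for sequence and tree interpolants, and for any disjoint combination of theories with Skolem terms and uninterpreted functions. In the theory of equality, a problem with $n$ subterms and $m$ parts has interpolants with $O(m^2n^2\log(mn))$ function applications, which is optimal up to the logarithm for $m=2$. They have polynomial size unless $\mathsf{NP}\not\subseteq\mathsf{P/poly}$. For theories that share a complete subtheory we prove a dichotomy. If the shared theory is stable, interpolants exist, at a cost polynomial in $m$ and a Littlestone dimension. If it is unstable, ground interpolation fails for some pair of components. In both positive results the interpolant is a formula that runs an online learning algorithm.

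## 1. Introduction

Craig's theorem [Cra57] provides, for two inconsistent formulas $A$ and $B$, a consequence of $A$ that contradicts $B$ and mentions only shared symbols. Model checkers use ground interpolants as program annotations. They need them in sequences or trees, with each annotation following from its predecessors [Rüm26].

For conjunctions of literals in the theory of equality (EUF), Fuchs, Goel, Grundy, Krstić and Tinelli [FGG+12] read small interpolants off a congruence graph. The formulas of verification, however, have Boolean structure and mix several theories. The procedures for such formulas follow a refutation or split into cases [McM05, YM05, GKT09, CHN13, BGR14], and in the worst case they create exponentially many shared terms. Some blow-up is expected from propositional logic and from the individual theories. The question is whether uninterpreted functions, theory combination and the tree structure add an exponential cost of their own.

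In this paper we show that they do not. We construct each interpolant as a straight-line program of polynomial length. Each step applies an uninterpreted function, works inside a single component theory, or computes a Boolean function. For EUF, a superpolynomial lower bound on the size of interpolants would therefore separate $\mathsf{NP}$ from $\mathsf{P/poly}$.

We then determine which shared theories permit such a combination. For components with Skolem terms, ground interpolation is always preserved exactly when the shared theory is stable in the sense of Shelah. Thus equality, vector spaces and algebraically closed fields can be shared, while an infinite linear order in general cannot.

These results bound the cost of combination. They do not bound the size of Skolem terms inside a component, and the construction is not meant as a practical algorithm.

The cost model is set up in §2, and §3 gives examples that limit what can be proved. The algorithm for disjoint theories is described and proved correct in §4, and compared with earlier work in §5. The dichotomy is proved in §6.

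### 1.1. Formal preliminaries

We use one-sorted first-order logic with equality and countable signatures. *Free symbols* are constants and function symbols outside the signature of the theory. Ground formulas may contain conditional terms $\mathrm{ite}(\varphi,s,t)$, and size is measured with repeated subexpressions shared. Conditionals can be removed by case splitting, so they affect only the size of interpolants and not their existence. We identify truth values with $0$ and $1$. All probability distributions have finite support.

## 2. Ground Theory Interpolation

A *tree interpolation problem* for a theory $T$ is a rooted tree with $m\ge2$ nodes and a ground formula $A_v$ at each node $v$, such that $\bigwedge_vA_v$ is $T$-unsatisfiable. A free symbol is *shared at $v$* if it occurs both in the subtree at $v$ and outside it. A *tree interpolant* is a family of ground formulas $I_v$ such that:

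1. $I_\rho=\mathsf{false}$ for the root $\rho$;
2. $A_v,I_{v_1},\dots,I_{v_p}\models_T I_v$, where $v_1,\dots,v_p$ are the children of $v$;
3. all free symbols of $I_v$ are shared at $v$.

Ordinary interpolation is the case $m=2$, and sequence interpolation is the case of a path.

**Definition 2.1.** A theory $T$ has *selectors* if for every formula $\psi(\bar x,\bar p)$ there is a tuple $\mathrm{sel}_\psi(\bar p)$ of quantifier-free conditional terms such that
$$T\models\psi(\bar x,\bar p)\Rightarrow\psi(\mathrm{sel}_\psi(\bar p),\bar p).$$

Selectors give quantifier elimination. Conversely, by Herbrand's theorem, a universal theory with quantifier elimination and a constant has selectors. Examples are linear rational arithmetic with rational scalars and linear integer arithmetic with division by constants [BGR14]. Every theory acquires selectors by Skolemization [Hod93, §3.1].

From now on $T=T_1\cup\dots\cup T_k$, where each $T_i$ has signature $\Sigma_i$, has selectors, and has only infinite models. A *program* is a straight-line computation on elements and truth values, starting from free constants, with three kinds of steps:

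- an *application* of a free function symbol;
- a *selection* $\mathrm{sel}_\psi$, for a $\Sigma_i$-formula $\psi$;
- the evaluation of a $\Sigma_i$-formula, of a Boolean function, or of a conditional.

A truth value can be passed to $\psi$ as an equality between two parameters. A program whose output is a truth value denotes a ground formula. That formula has at most one distinct free function application for each application step.

We *purify* the input in the usual way. Each compound subterm of $A_v$ is named by a fresh constant. Each atom other than an equality is declared equivalent to an equality between two fresh constants. This puts $A_v$ in the form
$$\varphi_{v,1}\land\dots\land\varphi_{v,k}\land E_v ,$$
where $\varphi_{v,i}$ is a quantifier-free $\Sigma_i$-formula in the free constants, and $E_v$ is a set of equations $f(\bar z)=z$ with $f$ free. The fresh constants are private to $v$, so a tree interpolant of the purified problem is one of the original problem.

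We write $n$ for the number of free constants after purification. It is linear in the number of subterms and non-equality atoms of the input, and it bounds the number of equations.

## 3. Interpolation in EUF

Three examples show what an upper bound must look like.

**Example 3.1** (conditionals are necessary). Let $A$ be
$$x_0=c\ \land\ \bigwedge_{j=1}^{\ell}\big((a_j=b_j\land x_j=f(x_{j-1}))\lor(a_j\ne b_j\land x_j=g(x_{j-1}))\big)\ \land\ h(x_\ell)=d.$$
Let $B$ be the same formula with $y_j$ for $x_j$ and with $h(y_\ell)\neq d$. With conditionals there is an interpolant of linear size.

For a word $w\in\{f,g\}^\ell$, take the term algebra on the shared symbols, with $a_j$ and $b_j$ identified as $w$ prescribes. It expands to a model of $B$. After we reset $h$ at $w(c)$ to $d$, it expands to a model of $A$. A conditional-free term that does not contain $h(w(c))$ has the same value in both structures. So a conditional-free interpolant contains all $2^\ell$ terms $h(w(c))$. ∎

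**Example 3.2** (strongest interpolants are too large). Delete the tests on $a_j,b_j$ from $A$. The strongest ground consequence of the result over $c,d,f,g,h$ is $\bigvee_w h(w(c))=d$. Every equivalent formula has at least $2^\ell$ applications of $h$, even with conditionals. Otherwise its evaluation in the term algebra never applies $h$ to some $w(c)$, and resetting $h$ there goes unnoticed. ∎

**Example 3.3** (a quadratic lower bound). With $i,j$ ranging over $1,\dots,\ell$, let
$$A=\bigvee_i x=c_i\ \land\ \bigwedge_j f(x,c_j)=d,\qquad B=\bigwedge_i\Big(\bigvee_j y_i=c_j\ \land\ f(c_i,y_i)\ne d\Big).$$
Here $n=O(\ell)$. When the $c_i$ are distinct, an interpolant must decide whether the table $f(c_i,c_j)$ has a row consisting of $d$'s. An adversary answers $d$ to every inspection except the last one in each row. This leaves the question open until all entries are inspected. So every interpolant has at least $\ell^2$ applications of $f$. ∎

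## 4. Interpolants From Multiplicative Weights

In this section the signatures $\Sigma_i$ are pairwise disjoint. To satisfy the formulas of a subtree, all component theories must agree on one assignment. We relax this requirement. Each theory supplies a distribution on its own solutions, and the rest of the tree must be nearly unable to tell these distributions apart. The relaxed condition propagates up the tree with additive error, and a short program can test it approximately.

### 4.1. Witnesses and Tests

Let $Z$ be the set of free constants. For a node $v$, let $Z_v$ be the constants occurring in its subtree, let $X_v$ be those occurring only there, and let $Y_v=Z\setminus Z_v$. Let $\Phi_{v,i}$ be the conjunction of the $\varphi_{u,i}$ over the nodes $u$ of the subtree. The equations of the subtree are said to be *below* $v$, and $e_v$ is the number of other equations.

Fix a model $M$ of $T$ that interprets all free symbols. An *$i$-witness* at $v$ is an assignment $x:Z_v\to M$ that satisfies $\Phi_{v,i}$ and agrees with $M$ outside $X_v$. A *play* is a tuple $(x_1,\dots,x_k)$ in which $x_i$ is an $i$-witness.

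The *location* of an equation $f(\bar z)=z$ under $x$ is the pair $(f,x(\bar z))$. We call $x$ *wrong* at this equation if $x(z)\ne f^M(x(\bar z))$. We call $x$ *functional* if any two equations below $v$ with the same location have right-hand sides of the same value.

For $z:Z\to M$, let $u_i(z)=1$ if the equalities and disequalities between constants that hold under $z$ are $T_i$-inconsistent with $\Phi_{\rho,i}$. Let $u_i(z)=0$ otherwise.

**Definition 4.1.** There are two kinds of *tests* at $v$, each assigning a *value* to every play.

- A *function test* is a set $L$ of at most $e_v$ pairs $(f,\bar a)$, where $f$ occurs outside the subtree and $\bar a$ is a tuple from $M$. Its value is $1$ if $x_1$ is not functional, or is wrong at an equation below $v$ whose location is in $L$. Otherwise its value is $0$.
- A *theory test* is a pair $(i,y)$ with $2\le i\le k$ and $y:Y_v\to M$. Its value is $u_i(x_1\cup y)-u_i(x_i\cup y)$.

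### 4.2. Profiles

A *profile* at $v$ consists of a distribution on $i$-witnesses for each $i$. Its *error* is the largest expected value of a test.

**Lemma 4.2.** Every profile at the root has error at least $1/k$.

*Proof.* Suppose $z:Z\to M$ is functional and $u_i(z)=0$ for all $i$. By the Nelson–Oppen argument [NO79], countably infinite models of the $T_i\cup\{\Phi_{\rho,i}\}$ with the equality pattern of $z$ can be glued along bijections. The free functions can then be defined so that all equations hold. This contradicts unsatisfiability, so no such $z$ exists.

Now take a profile of error $\delta$. The empty function test shows that $x_1$ fails to be functional with probability at most $\delta$. Every $i$-witness has $u_i(x_i)=0$. In particular $u_1(x_1)=0$, and for $i\ge2$ the theory test shows that $u_i(x_1)=1$ with probability at most $\delta$. Hence $1\le k\delta$. ∎

**Lemma 4.3.** Suppose $M\models A_v$ and the children $v_1,\dots,v_p$ of $v$ have profiles of errors at most $\delta_1,\dots,\delta_p$. Then $v$ has a profile of error at most $\sum_j\delta_j$.

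*Proof.* The sets $X_{v_j}$ are disjoint, and a constant in $X_{v_j}$ occurs nowhere outside the subtree at $v_j$. To sample an $i$-witness at $v$, sample one independently at each child and use it on $X_{v_j}$. Give all remaining constants their values in $M$.

Consider a theory test $(i,y)$. Pass from $x_1\cup y$ to $x_i\cup y$ by replacing the sample of one child at a time. Fix the samples of all children other than $v_j$. Then the assignment on $Y_{v_j}$ is fixed and defines a theory test at $v_j$. So the $j$-th replacement lowers the expectation of $u_i$ by at most $\delta_j$.

Consider a function test $L$. Let $L_j$ be $L$ together with the locations under $x_1$ of the equations below $v$ but not below $v_j$. This is a function test at $v_j$, and it does not depend on the sample at $v_j$.

Suppose $L$ has value $1$. Then $x_1$ is wrong at some equation $e$ such that either the location of $e$ is in $L$, or another equation $e'$ has the same location and a different right-hand value. The equations of $E_v$ are true, so $e$ is below some $v_j$. If $e'$ is also below $v_j$, the sample at $v_j$ is not functional. In the remaining cases the location of $e$ is in $L_j$. Thus some $L_j$ has value $1$, which happens with probability at most $\sum_j\delta_j$. ∎

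A ground formula $I$ over the symbols shared at $v$ is a *$(\delta,\varepsilon)$-approximator* at $v$ if, in every model $M$ of $T$,
$$v\text{ has a profile of error}\le\delta\quad\Longrightarrow\quad M\models I\quad\Longrightarrow\quad v\text{ has a profile of error}\le\delta+\varepsilon .$$
Let $m_v$ be the number of nodes in the subtree at $v$.

**Lemma 4.4.** Suppose that in no model of $T$ the root has a profile of error at most $(m-1)\varepsilon$. If $I_v$ is an $((m_v-1)\varepsilon,\varepsilon)$-approximator for each $v\ne\rho$, and $I_\rho=\mathsf{false}$, then the $I_v$ form a tree interpolant.

*Proof.* Let $M$ satisfy $A_v$ and all $I_{v_j}$. Each child $v_j$ has a profile of error at most $m_{v_j}\varepsilon$. By Lemma 4.3, $v$ has one of error at most $(m_v-1)\varepsilon$. So $v$ is not the root, and $M\models I_v$. ∎

### 4.3. The Interpolation Algorithm

Fix $v\neq\rho$ and put
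$$\varepsilon=\frac1{km},\qquad\delta=(m_v-1)\varepsilon,\qquad\eta=\frac\varepsilon4,\qquad\gamma=\frac{\varepsilon}{8k}.$$
Choose $r=O(k^2m^2n\log(kmn))$ such that
$$r\ge 16\,\varepsilon^{-2}\ln N,\qquad\text{where } N=k(4krn)^n .$$

The program for $I_v$ runs for $r$ rounds and keeps a *record*, which is a list of elements. Initially the record contains the values of the shared constants. In each round the program chooses a play. It then makes one *query* for each equation below $v$ with a shared function symbol, by evaluating the function at the location of the equation under $x_1$. The play and the results of the queries are appended to the record. The final record $w_1,\dots,w_K$ has a fixed layout, and $K\le n+r(k+1)n$.

There are infinitely many tests, but finitely many *experts* are enough to imitate them.

- A *function expert* is a set of at most $e_v$ queries, each named by its round and its equation. In round $t$ it stands for the set of locations of those of its queries that were made before round $t$.
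- A *theory expert* consists of an index $i\ge2$ and a labelling $Y_v\to\{1,\dots,K+n\}$. In round $t$ it stands for the test $(i,y)$ defined as follows. A constant with label $j$ gets the value $w_j$ if that entry was recorded before round $t$. The other labels get pairwise distinct new elements, different from everything in the record and in the play being evaluated.

There are at most $N$ experts. The value of an expert on a play in round $t$ depends only on the equalities among the elements of the play and of the current record.

Let $g_t(\sigma)\in\{-1,0,1\}$ be the value of expert $\sigma$ on the play chosen in round $t$. The *weight* of $\sigma$ in round $t$ is $\prod_{t'<t}(1+\eta g_{t'}(\sigma))$, and $p_t$ denotes the normalized weights. Up to a term independent of the play, the $p_t$-average of the values on a play is
$$F_1(x_1)+\dots+F_k(x_k).$$
Here $F_1$ collects the values of the function experts and the terms $u_i(x_1\cup y)$, and for $i\ge2$ the function $F_i$ collects the terms $1-u_i(x_i\cup y)$. Each $F_i$ lies in $[0,1]$ and depends only on the equalities among $x_i$ and the record. Let $\tilde F_i$ be any function of the same equalities that is within $\gamma$ of $F_i$ and whose values are multiples of $\gamma$ in $[0,1]$.

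The program proceeds as follows.

**(i1)** For each $i$ and each multiple $\tau$ of $\gamma$ in $[0,1]$, select values for $X_v$ using the $\Sigma_i$-formula $\Phi_{v,i}\land\tilde F_i\le\tau$. Let $x_i$ be the result for the least $\tau$ at which the selection succeeds. If none succeeds, take the last result.

**(i2)** Make the queries and extend the record. Repeat (i1) and (i2) for $r$ rounds in all.

**(i3)** Return $\mathsf{true}$ if every chosen $x_i$ is an $i$-witness and the *empirical profile*, which is uniform over the $r$ rounds, has error at most $\delta+\varepsilon$.

The error in (i3) depends only on the equalities in the record. For a function test, only queried locations matter. For a theory test, only the equality pattern of $y$ over the record matters, and every pattern is realized because $M$ is infinite. So this is a program over the symbols shared at $v$.

### 4.4. Correctness

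**Theorem 4.5.** Let $T_1,\dots,T_k$ be signature-disjoint theories with selectors and only infinite models. Every tree interpolation problem for their union, with free constants and function symbols, has a solution in which each $I_v$ is a program of length polynomial in $k,m,n$. Each program has
$$O(k^2m^2n^2\log(kmn))\text{ applications}\quad\text{and}\quad O(k^5m^3n\log(kmn))\text{ selections.}$$
Each selection is for a formula $\Phi_{v,i}\land C$, where $C$ is a Boolean combination of equalities.

The proof uses two lemmas about a run of the program.

**Lemma 4.6.** If $v$ has a profile of error at most $\delta$, then all chosen $x_i$ are witnesses, and every expert $\sigma$ satisfies $\frac1r\sum_tg_t(\sigma)\le\delta+\frac34\varepsilon$.

*Proof.* Witnesses exist, so (i1) chooses an $i$-witness minimizing $\tilde F_i$.

Fix a round $t$. We can choose the new elements of each expert outside the record and outside the finite supports of the profile. The expert then coincides with one fixed test on all plays in the support. So the expected $p_t$-average under the profile is at most $\delta$, and some play has $p_t$-average at most $\delta$. The chosen play therefore has $p_t$-average at most $\delta+2k\gamma=\delta+\varepsilon/4$.

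It follows that the total weight after $r$ rounds is at most $N\exp(r\eta(\delta+\varepsilon/4))$. Since $\ln(1+a)\ge a-a^2$ for $|a|\le1/2$, the final weight of $\sigma$ is at least $\exp(\eta\sum_tg_t(\sigma)-r\eta^2)$. Comparing the two bounds gives
$$\frac1r\sum_tg_t(\sigma)\le\delta+\frac\varepsilon4+\eta+\frac{\ln N}{\eta r}\le\delta+\frac34\varepsilon .\qquad∎$$

**Lemma 4.7.** For every test there is an expert that has the same value on the chosen play in all but at most $n$ rounds.

*Proof.* For a function test $L$, take the first query, if there is one, at each location in $L$. In any round, every equation below $v$ whose location is in $L$ gets queried, because its symbol is shared. So the two values agree unless some location of $L$ is queried for the first time in that round.

For a theory test $(i,y)$, label each constant by the first position at which its value occurs in the final record. Values that never occur get labels above $K$, one label for each value. Consider a round that contains none of these first positions. The values of $y$ that are not yet recorded are absent from the play, and distinct labels denote distinct values. So the test and the expert give the same equality pattern. ∎

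*Proof of Theorem 4.5.* If the program returns $\mathsf{true}$, the empirical profile has error at most $\delta+\varepsilon$.

Conversely, suppose a profile of error at most $\delta$ exists. The expected value of a test under the empirical profile is its average over the $r$ chosen plays. By Lemmas 4.6 and 4.7 this is at most $\delta+\frac34\varepsilon+2n/r$. Since $\ln N\ge n$, we have $2n/r\le\varepsilon/4$, so the program returns $\mathsf{true}$.

The program is thus a $(\delta,\varepsilon)$-approximator. As $(m-1)\varepsilon<1/k$, Lemmas 4.2 and 4.4 give a tree interpolant. There are at most $rn$ applications and $kr(1+1/\gamma)$ selections. The remaining steps are the checks that selections succeeded, the equality tests on the record, the conditionals in (i1), and polynomially many Boolean functions. ∎

### 4.5. The Size of Interpolants

Suppose that quantifier-free satisfiability in each $T_i$ is in $\mathsf{NP}$. Then the Boolean functions of the program can be computed, from the input and the equality pattern, at a fixed level of the polynomial hierarchy $\mathsf{PH}$.

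Indeed, $u_i$ is a $\mathsf{coNP}$ predicate, and the condition in (i3) is a universal statement about equality patterns and sets of queries. After scaling by $\eta^{-(t-1)}$, the weights in round $t$ are integers of polynomial length, computable with an $\mathsf{NP}$ oracle. So $F_i$ is a ratio of two $\#\mathsf{P}^{\mathsf{NP}}$ functions. Stockmeyer's theorem [Sto85], which relativizes, approximates such functions within a factor $1+1/\mathrm{poly}$ at a fixed level of $\mathsf{PH}$. Rounding the ratio gives $\tilde F_i$.

Since $\mathsf{NP}\subseteq\mathsf{P/poly}$ implies $\mathsf{PH}\subseteq\mathsf{P/poly}$, we obtain the following.

**Corollary 4.8.** Suppose each $T_i$ has quantifier-free satisfiability in $\mathsf{NP}$ and selectors of polynomial size for quantifier-free formulas. If $\mathsf{NP}\subseteq\mathsf{P/poly}$, then the union of the $T_i$ with free function symbols has tree interpolants of polynomial size. ∎

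EUF has no selectors, because it cannot name a new element. New elements can be simulated, however.

**Theorem 4.9.** Every tree interpolation problem in EUF has a solution in which each $I_v$ contains $O(m^2n^2\log(mn))$ distinct function applications. If $\mathsf{NP}\subseteq\mathsf{P/poly}$, the $I_v$ can be chosen to have polynomial size.

*Proof.* Apply Theorem 4.5 with $k=1$, where $T_1$ says that the *numerals* $0,1,2,\dots$ are distinct. This theory is universal and has quantifier elimination.

The selections are for pure equality formulas $\psi(\bar x,\bar p)$. If $\psi$ has a solution, it has one among the parameters and the first $|\bar x|+|\bar p|$ numerals. The first such solution is determined, within $\mathsf{PH}$, by the equalities among these elements. So each selection can be replaced by polynomially many equality tests, conditionals and Boolean functions in $\mathsf{PH}$.

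It remains to remove the numerals. For any structure $M$, let $M^+$ be its disjoint union with the numerals, where a function returns $0$ whenever an argument is a numeral. Ground formulas without numerals have the same truth value in $M$ and $M^+$. So it suffices to find $I_v'$ such that $M\models I_v'$ if and only if $M^+\models I_v$.

Represent each element computed by $I_v$ by a term over $M$ and a Boolean tag. The tag says whether the element is a numeral and, if so, which one. When it is a numeral, the term is irrelevant and can be any shared constant. Equality tests, conditionals and applications act on such pairs with polynomial overhead, and the number of applications is unchanged. If no constant is shared at $v$, all elements are numerals and $I_v'$ is a truth value. ∎

By Example 3.3, the first bound is optimal up to the logarithm when $m=2$. The second cannot be made unconditional without a collapse of complexity classes. EUF encodes propositional logic by equalities between constants, so interpolants of polynomial size would imply $\mathsf{NP}\cap\mathsf{coNP}\subseteq\mathsf{P/poly}$ [Mun84].

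## 5. Comparison with Earlier Work

The algorithm of [FGG+12] handles conjunctions of literals in EUF. Lifting it to arbitrary formulas costs one partial interpolant for each theory lemma of a refutation. Yorsh and Musuvathi [YM05], and Goel, Krstić and Tinelli [GKT09], give interpolation procedures for combined theories. Bruttomesso, Ghilardi and Ranise [BGR14] show that strong amalgamation is the exact condition for modularity in the disjoint case.

The *existence* of the interpolants in Theorem 4.5 follows from [BGR14]. What is new is the polynomial bound. We know of no earlier subexponential bound on the number of shared terms for arbitrary ground formulas, even in EUF with $m=2$.

Ghilardi, Gianola and Kapur [GGK22] compute strongest interpolants in EUF using shared representations. Example 3.2 shows that this route cannot give Theorem 4.9.

For $m=2$, our bound is an analogue of two classical facts. Decision tree depth is at most quadratic in certificate size [BI87], and a similar bound holds in communication complexity [AUY83]. Iterating a quadratic bound along a sequence would square the size at every node. Profiles avoid this, because their errors add.

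The update rule and its analysis in Lemma 4.6 are standard for repeated games [FS99]. Replacing an infinite class by experts that name a few rounds is an idea of Ben-David, Pál and Shalev-Shwartz [BPS09]. Kane, Livni, Moran and Yehudayoff [KLMY19] use boosting in a related way, to decide whether a sample split between two parties is separable.

## 6. Interpolation over a Shared Theory

Fuchs et al. describe interpolation as a game between two provers and note its resemblance to the Nelson–Oppen method, in which the provers exchange equalities. We now let two component theories exchange formulas of an arbitrary common theory.

Let $T_0$ be a complete $\Sigma_0$-theory with infinite models. A *combination over $T_0$* is a union $T=T_1\cup T_2$ of extensions of $T_0$ with selectors, such that $\Sigma_1\cap\Sigma_2=\Sigma_0$. In this section the only free symbols are constants.

Let $\theta(\bar x;\bar y)$ be a $\Sigma_0$-formula. We call the values of $\bar x$ *points* and those of $\bar y$ *parameters*. For a set $V$ of parameters, a point $a$ and $\lambda\in\{0,1\}$, put $V_{a,\lambda}=\{b\in V:\theta(a;b)=\lambda\}$. The *rank* of $V$ is $-1$ if $V$ is empty, and at least $0$ otherwise. It is at least $j+1$ if, for some $a$, both $V_{a,0}$ and $V_{a,1}$ have rank at least $j$.

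The *dimension* of $\theta$ is the rank of the set of all parameters. This is Shelah's 2-rank, which coincides with the Littlestone dimension [CF19].

The theory $T_0$ is *stable* if no formula has the *order property*, that is, if no model contains infinite sequences with $\theta(a_i;b_j)\Leftrightarrow i<j$. Equivalently, every formula has finite dimension [Hod93, §6.7].

Given a purified tree interpolation problem, Craig's theorem yields a $\Sigma_0$-formula $\theta(Z)$ with
$$T_1\models\Phi_{\rho,1}\Rightarrow\theta\qquad\text{and}\qquad T_2\models\Phi_{\rho,2}\Rightarrow\lnot\theta .$$
For stable $T_0$, let $D\ge1$ bound the dimension of $\theta$ under every division of $Z$ into point and parameter variables.

**Theorem 6.1.**

1. If $T_0$ is stable, every tree interpolation problem in every combination over $T_0$ has a solution in which each $I_v$ is a program with $O(D^4m^6\log(Dm))$ selections.
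2. If $T_0$ is unstable, some combination over $T_0$ lacks the ground interpolation property.

**Remark 6.2.** Ghilardi and Gianola [GG18] give sufficient conditions on the components for non-disjoint combination. Kruckman, Tran and Walsberg [KTW22] prove a relative quantifier elimination for the model companion of a union, when it exists, over a stable theory with weak elimination of imaginaries. The bare existence statement in part 1 is close to their result. To our knowledge, the bound and the converse are new.

### 6.1. Interpolants from a mistake bound

We use Littlestone's predictor [Lit88]. Let $V$ be the set of parameters consistent with the labelled points seen so far. On a point $a$, predict $1$ if $V_{a,1}$ has at least the rank of $V_{a,0}$, and predict $0$ otherwise.

If $V$ is nonempty, these two sets cannot both have the rank of $V$, so every mistake lowers the rank. Hence, if $\theta$ has dimension $d$ and the labels come from a fixed parameter, there are at most $d$ mistakes. The prediction is given by a $\Sigma_0$-formula in $a$ and the earlier labelled points.

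**Lemma 6.3.** Let $\alpha_i(\bar x,\bar c)$ and $\beta_i(\bar y,\bar c)$ be $\Sigma_i$-formulas for $i=1,2$. Let $\chi(\bar x;\bar y,\bar c)$ be a $\Sigma_0$-formula of dimension $d$ such that
$$T_1\models\alpha_1\land\beta_1\Rightarrow\chi\qquad\text{and}\qquad T_2\models\alpha_2\land\beta_2\Rightarrow\lnot\chi .$$
Then some program $I(\bar c)$ with $2(d+1)$ selections is, modulo $T$, implied by $\alpha_1\land\alpha_2$ and inconsistent with $\beta_1\land\beta_2$.

*Proof.* Run the predictor for $\chi$ for $d+1$ rounds. In each round, use $T_1$ to select a solution of $\alpha_1$ with prediction $0$, and use $T_2$ to select a solution of $\alpha_2$ with prediction $1$. If the first selection succeeds, give its result the label $1$. Otherwise, if the second succeeds, give its result the label $0$. The program returns $\mathsf{true}$ if a selection succeeds in every round.

A common solution of $\alpha_1$ and $\alpha_2$ makes one of the selections succeed in every round, whatever is predicted on it. On the other hand, if $\bar y$ satisfies $\beta_1\land\beta_2$, then all labels agree with the parameter $(\bar y,\bar c)$. Every successful round is then a mistake, so at most $d$ rounds succeed. ∎

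We also need a known closure property (see [ABMS20]), whose proof is short.

**Lemma 6.4.** A Boolean combination of $q$ formulas of dimension at most $D$ has dimension $O(qD\log(2qD))$.

*Proof.* If the dimension is at least $h$, there is a complete binary tree of points, of depth $h$, in which each branch is realized by a parameter. Run the predictor of each of the $q$ formulas along a branch, with the labels given by that parameter. Each predictor errs in at most $D$ rounds, and these $q$ sets of rounds determine the branch. Hence $2^h\le(h+1)^{qD}$. ∎

### 6.2. Constructing tree interpolants

We use witnesses and profiles as in §4, with $k=2$. The tests at $v$ are now the maps $y:Y_v\to M$, with value $\theta(x_1\cup y)-\theta(x_2\cup y)$. The argument for theory tests in Lemma 4.3 used no property of $u_i$, so Lemmas 4.3 and 4.4 still hold. Every profile at the root has error $1$. It therefore suffices to build $(\delta,\varepsilon)$-approximators for $\varepsilon=1/m$.

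Put $\gamma=\varepsilon/10$. VC dimension is at most Littlestone dimension, so the sampling theorem for VC classes [LLS01] gives $s=O(D/\gamma^2)$ with the following property. Every distribution on assignments $x$ to $Z_v$ can be replaced by a list of $s$ members of its support, changing the expectation of $\theta(x\cup y)$ by at most $\gamma$ for every $y$. The same holds with the roles of $x$ and $y$ exchanged. We call this replacement *sparsifying*.

For lists or single assignments $P$ and $Q$, let $\theta[P,Q]$ be the average of $\theta(x\cup y)$ over $x$ in $P$ and $y$ in $Q$.

*Proof of Theorem 6.1(1).* Let $P_1,P_2,Q$ range over lists of length $s$. For each $\tau\in\{0,\frac1s,\dots,1\}$ consider these formulas:

- $\alpha_1$: $P_1$ consists of 1-witnesses.
- $\alpha_2$: $P_2$ consists of 2-witnesses, and $\theta[P_1,y]-\theta[P_2,y]\le\delta+2\gamma$ for all $y$.
- $\beta_1$: $\theta[x,Q]\ge\tau+\delta+3\gamma$ for every 1-witness $x$.
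- $\beta_2$: $\theta[x,Q]\le\tau$ for every 2-witness $x$.
- $\chi$: $\theta[P_1,Q]\ge\tau+\delta+3\gamma$.

By averaging, they satisfy the hypothesis of Lemma 6.3, with $\bar x=(P_1,P_2)$, $\bar y=Q$, and $\bar c$ the constants shared at $v$. Let $I^\tau$ be the resulting program. Let $I$ say that witnesses of both kinds exist and that all $I^\tau$ hold.

The formula $\chi$ is a Boolean combination of $s^2$ instances of $\theta$. By Lemma 6.4, $I$ has $O(s^3D\log(sD))=O(D^4m^6\log(Dm))$ selections.

If a profile of error at most $\delta$ exists, sparsifying it gives a solution of $\alpha_1\land\alpha_2$. So $I$ holds.

Conversely, suppose that $I$ holds and that every profile has error greater than $\delta+10\gamma$. We derive two facts.

*(a) For every finite set of tests, some pair of witness lists has value at most $\delta+7\gamma$ on each of them.* No list $Q$ satisfies $\beta_1\land\beta_2$ for any $\tau$. Taking for $\tau$ the maximum of $\theta[x,Q]$ over 2-witnesses $x$, we see that every list $Q$ has average value below $\delta+3\gamma$ on some play. By sparsifying, every distribution on tests has expected value below $\delta+5\gamma$ on some play. Against finitely many tests, plays have finitely many payoff vectors. So the minimax theorem gives a profile with value at most $\delta+5\gamma$ on each of these tests. Sparsifying this profile gives (a).

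*(b) For finitely many pairs of witness lists, some list $Q$ has average value greater than $\delta+8\gamma$ on each of them.* Every mixture of these pairs is a profile, so some test has value greater than $\delta+10\gamma$ on it. The minimax theorem gives a distribution on tests with value greater than $\delta+10\gamma$ on each pair. Sparsifying this distribution gives (b).

Apply (a) and (b) alternately, each time to everything chosen so far. This produces pairs $P^1,P^2,\dots$ and lists $Q^1,Q^2,\dots$ such that the value of $Q^j$ on $P^i$ exceeds $\delta+8\gamma$ exactly when $i\le j$. This condition is expressed by a $\Sigma_0$-formula, which therefore has the order property. That contradicts stability.

So $I$ is a $(\delta,\varepsilon)$-approximator, and Lemma 4.4 completes the proof. ∎

The last step is the minimax theorem for games without large triangular submatrices [HLM21]. We have proved it by the alternation method of [AAD+23].

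### 6.3. Unstable shared theories

*Proof of Theorem 6.1(2).* By compactness there are a formula $\theta$, a countable model $M$ of $T_0$, and tuples $a_q,b_q$ for $q\in\mathbb Q$, such that $\theta(a_p;b_q)$ holds exactly when $p<q$.

Only countably many subsets of $\mathbb Q$ have the form $\{q:\psi(a_q)\}$ or $\{q:\psi(b_q)\}$ for a $\Sigma_0$-formula $\psi$ with parameters in $M$. Choose an irrational $\xi$ such that $\{q:q<\xi\}$ is not among them, and put
$$U_1=\{a_q:q<\xi\},\quad V_1=\{b_q:q>\xi\},\quad U_2=\{a_q:q>\xi\},\quad V_2=\{b_q:q<\xi\}.$$
Let $M_i$ be a Skolemization of $(M,U_i,V_i)$, using different new symbols for $i=1,2$. Let $T_i$ be its complete theory. Then $T=T_1\cup T_2$ is a combination over $T_0$. Consider
$$A=U_1(\bar x)\land U_2(\bar x),\qquad B=V_1(\bar y)\land V_2(\bar y),$$
where $\bar x$ and $\bar y$ are disjoint tuples of free constants. In $T_1$, the formula $U_1(\bar x)\land V_1(\bar y)$ implies $\theta$. In $T_2$, the formula $U_2(\bar x)\land V_2(\bar y)$ implies $\lnot\theta$. So $A\land B$ is $T$-unsatisfiable.

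The formula $A$ is consistent with the union of the elementary diagrams of $M_1$ and $M_2$. Otherwise Craig's theorem would give a $\Sigma_0$-formula with parameters in $M$ that is true on $U_1$ and false on $U_2$, contrary to the choice of $\xi$. The same argument applies to $B$.

Hence the common expansion of $M_1$ and $M_2$ is a substructure both of a model of $T\cup\{A\}$ and of a model of $T\cup\{B\}$. These two models agree on all ground sentences without free constants. So $A$ and $B$ have no ground interpolant. ∎

## 7. Conclusion

When conditional terms are available, uninterpreted functions and disjoint theory combination add only polynomially many steps to ground interpolants, and this remains true for sequences and trees. The remaining cost lies in Boolean functions and in the selectors of the individual theories. For components with selectors that share a complete theory, stability is the exact condition under which interpolation is always preserved.

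Two quantitative questions remain. We do not know whether the factor $m^2$ in Theorem 4.9 is needed. Also, polynomial size of EUF interpolants follows from $\mathsf{NP}\subseteq\mathsf{P/poly}$ and implies $\mathsf{NP}\cap\mathsf{coNP}\subseteq\mathsf{P/poly}$. We do not know whether it already follows from polynomial size of propositional interpolants.
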